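\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the existence of weak solutions to volume-preserving mean curvature flow with obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jang's theorem that an Allen--Cahn equation with a multiplier and an obstacle forcing converges, in every dimension, to an integral $L^2$-flow that preserves volume and avoids the obstacles. The main step is the pointwise bound $\ep|\nabla\phi^\ep|\le 1-(\phi^\ep)^2+\ep$, which follows in a few lines from the maximum principle even though the forcing varies in space. The limit can then be studied at each time separately, with no parabolic monotonicity formula, upper density bound or clearing-out lemma. We also make explicit a volume condition, automatic when the obstacles do not disconnect the domain, and show that the theorem fails without it.
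\end{abstract}

\noindent\textbf{MSC codes.} 35K55, 53E10.

\section{Introduction}

\subsection{Settings and goals}

Let $\Omega:=(\R/\mathbb{Z})^d$ with $d\ge2$. Let $O_+,O_-\subset\Omega$ be open sets whose closures do not meet, and put
\[
O:=O_+\cup O_-,\qquad G:=\Omega\setminus\overline O.
\]
The obstacle problem for volume-preserving mean curvature flow asks for sets $U_t$ of constant volume, with $O_+\subset U_t\subset\Omega\setminus O_-$, such that
\begin{equation}\label{eq:flow}
v=h-\lambda(t)\nu\qquad\text{on }\partial U_t\cap G.
\end{equation}
Here $v$, $h$ and $\nu$ are the normal velocity, the mean curvature vector and the inner unit normal, and $\lambda$ is a Lagrange multiplier.

Jang \cite[Theorem 1]{J25} obtained global weak solutions of this problem in all dimensions as limits of a phase field equation. Our goal is a simpler proof of that theorem, for the same equation and the same initial data. Besides standard parabolic theory and measure theory, we use only the three classical results listed at the end of Subsection \ref{ss:main}.

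\subsection{Prior work and background}

Mean curvature flow with obstacles was studied in \cite{ACN12,MN15}, and through the Allen--Cahn equation in \cite{T21,NT25}. For the volume-preserving flow without obstacles, Takasao proved convergence of phase field models when $d=2,3$ in \cite{T17}. He treated all dimensions in \cite{T23}, with a penalization in the spirit of \cite{MSS16,KK20}. The model of \cite{J25} joins those of \cite{T21} and \cite{T23}.

In each of these phase field results, the difficulty is to show that the discrepancy $\xi$, the difference of the two terms of the energy density, vanishes in the limit, and that the limit measure is integral. Two routes are known.

\medskip

The first route is parabolic and goes back to Ilmanen \cite{I93} and Tonegawa \cite{T03}. It is the one taken in \cite{J25}. There the spatial dependence of the forcing leads to the bound $\xi\le C\ep^{-1/2-\alpha/4}$, with $\alpha$ as in \eqref{eq:g} below. To use such a bound in the parabolic monotonicity formula, one needs a bootstrap argument for upper density ratios, as in \cite{TT16,NT25}. Clearing-out lemmas and a multi-layer monotonicity argument come after that.

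The second route works at fixed times. Sato \cite{Sa08} and Mugnai and R\"oger \cite{MR08} followed it for $d=2,3$, using the compactness theorem of R\"oger and Sch\"atzle \cite{RS06}. Freguglia and Inversi \cite{FI26} have recently extended that theorem to all dimensions, and theirs is the work closest to ours in method. Together with the a priori estimates of \cite{J25}, their result would also give Theorem \ref{thm:main}, but it contains the difficulty just described. Its proof takes nearly twenty pages and rests on a quantitative refinement of Chen's estimate \cite{C96} for the positive part of $\xi$.

\medskip

We follow the second route and prove everything it requires. The simplifications are these.
\begin{itemize}
\item We apply the maximum principle to $\ep|\nabla\phi^\ep|-\sqrt{2W(\phi^\ep)}$, a variant of the quantities used by Modica \cite{M85} and Ilmanen \cite{I93}. Its equation has a damping term that does not degenerate at the wells. This gives $\xi\le2$ (Proposition \ref{prop:grad} and Lemma \ref{lem:basic}), and replaces both the bootstrap of \cite[Section 5]{J25} and the use of Chen's estimate in \cite{FI26}.
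\item One differential inequality, the elliptic monotonicity formula of \cite{HT00,RS06}, then gives both the positivity of the density and the vanishing of $\xi$ (Proposition \ref{prop:xi}). For the latter we select one good radius out of $|\log\ep|$ scales, a device familiar from Ginzburg--Landau theory \cite{BBO01}.
\item Our barriers, which modify those of \cite{T21,J25}, live inside the obstacles and never meet the multiplier. The multiplier is bounded by testing with a vector field, as in \cite{BS97,T23,J25}, but compactness takes the place of a Neumann problem, Schauder estimates and an extension theorem.
\end{itemize}
For integrality we use Allard's strong constancy lemma \cite{A86,DDG18} and count transitions along a normal line. This is the scheme of \cite{FI26}, which follows Pigati and Stern \cite{PS21}, and we claim no credit for it. With the bounds of Lemma \ref{lem:basic}, Fatou's lemma selects the line and the counting is elementary.

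\subsection{Notations and the phase field}

We write $|A|$ for Lebesgue measure and $\omega_d$ for the volume of the unit ball. Integrals without a specified domain are taken over $\Omega$, and functions on $\Omega$ are identified with periodic functions on $\R^d$.

Assume that $\partial O$ is $C^{2,\beta}$ for some $\beta\in(0,1)$, and fix $R_0>0$ such that $O$ is a union of open balls of radius $R_0$. Let $s$ be the signed distance to $\partial O$, positive in $O$. Fix $\alpha\in(0,1)$ and a smooth nonincreasing function $\eta$ that equals $1$ near $(-\infty,0]$ and $0$ near $[1,\infty)$. Set
\[
W(r):=\tfrac12(1-r^2)^2,\qquad k(r):=r-\tfrac13r^3,\qquad\sigma:=k(1)-k(-1)=\tfrac43,
\]
\[
\eta^\ep:=\eta\Big(\frac{2s}{\sqrt\ep}\Big),\qquad
f^\ep:=\frac d{R_0}(\chi_{O_+}-\chi_{O_-})\Big(1-\eta\Big(\frac{2s}{\sqrt\ep}-1\Big)\Big).
\]
The equation of \cite{J25} is
\begin{equation}\label{eq:AC}
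\ep\partial_t\phi^\ep=\ep\Delta\phi^\ep-\frac{W'(\phi^\ep)}{\ep}+g^\ep\sqrt{2W(\phi^\ep)}\quad\text{in }\Omega\times(0,\infty),\qquad\phi^\ep(\cdot,0)=\phi^\ep_0,
\end{equation}
where
\begin{equation}\label{eq:g}
g^\ep(x,t):=\lambda^\ep(t)\eta^\ep(x)+f^\ep(x),\qquad
\lambda^\ep(t):=\frac1{\ep^\alpha}\int\eta^\ep\big(k(\phi^\ep_0)-k(\phi^\ep(\cdot,t))\big)\,dx.
\end{equation}
Thus $g^\ep=\lambda^\ep$ in $G$, and $g^\ep=\pm d/R_0$ in $O_\pm\cap\{s\ge\sqrt\ep\}$. The initial data are recalled in Subsection \ref{ss:data}.

To a $C^2$ function $u$ with $|u|<1$ and a parameter $\ep$ we associate
\[
w:=1-u^2,\qquad e:=\frac{\ep|\nabla u|^2}2+\frac{w^2}{2\ep},\qquad\xi:=\frac{\ep|\nabla u|^2}2-\frac{w^2}{2\ep},
\]
\[
H:=\ep\Delta u+\frac{2uw}\ep,\qquad S:=eI-\ep\nabla u\otimes\nabla u.
\]
Let $n:=\nabla u/|\nabla u|$, replaced by a fixed unit vector where $\nabla u=0$. Direct computation gives
\begin{equation}\label{eq:id}
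e=\frac{w^2}\ep+\xi,\qquad S=e(I-n\otimes n)-\xi\,n\otimes n,\qquad\dv S=-H\nabla u.
\end{equation}
Unless another function is specified, these symbols refer to $u=\phi^\ep(\cdot,t)$. Then \eqref{eq:AC} reads $\ep\partial_t\phi^\ep=H+g^\ep w$. The energy measures are $\mu^\ep_t:=\sigma^{-1}e\,dx$.

\subsection{Basic definitions and the main result}\label{ss:main}

For varifolds we refer to \cite{S83}, and for sets of finite perimeter to \cite{AFP00}. All varifolds have dimension $d-1$, and a plane is identified with the orthogonal projection onto it. A measure $\mu$ is \emph{integral} if $\mu=\theta\Hd\lfloor_M$ with $M$ countably $(d-1)$-rectifiable and $\theta:M\to\N$. It has \emph{generalized mean curvature} $h$ if $\int T_x\mu:\nabla X\,d\mu=-\int h\cdot X\,d\mu$ for all $C^1$ vector fields $X$ with compact support.

\begin{defn}[$L^2$-flow \cite{MR08}]\label{def:L2}
Let $U\subset\Omega$ be open. Suppose that for a.e.\ $t>0$ the measure $\mu_t$ is integral on $U$ and has generalized mean curvature in $L^2(\mu_t)$, and put $d\mu:=d\mu_t\,dt$. Then $(\mu_t)$ is an $L^2$-flow on $U$ with generalized velocity $v$ if $v(x,t)\perp T_x\mu_t$ for $\mu$-a.e.\ $(x,t)$ and, for every $T>0$, $v\in L^2(\mu\lfloor_{U\times(0,T)};\R^d)$ and
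\begin{equation}\label{eq:L2flow}
\Big|\int_{U\times(0,T)}(\partial_t\zeta+\nabla\zeta\cdot v)\,d\mu\Big|\le C_T\|\zeta\|_{C^0}\qquad\text{for all }\zeta\in C^1_c(U\times(0,T)).
\end{equation}
\end{defn}

\begin{theorem}[{\cite[Theorem 1]{J25}}]\label{thm:main}
Let $d\ge2$ and let $O$ be as above. Let $U_0\subset\Omega$ be open with nonempty $C^1$ boundary, $\overline{O_+}\subset U_0$ and $\overline{O_-}\subset\Omega\setminus\overline{U_0}$. If $G$ is disconnected, assume that
\begin{equation}\label{eq:N}
\text{no union of connected components of $G$ has volume }|U_0\cap G|.
\end{equation}
Let $\phi^\ep$ solve \eqref{eq:AC} with the initial data of Subsection \ref{ss:data}. Then the following hold along a subsequence $\ep\to0$.
\begin{itemize}
\item[(A)] There are Radon measures $(\mu_t)_{t\ge0}$ on $\Omega$ such that:
\begin{itemize}
\item[(A.i)] $\mu^\ep_t\to\mu_t$ as Radon measures for every $t\ge0$;
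\item[(A.ii)] $d\mu^\ep_t\,dt\to d\mu:=d\mu_t\,dt$ as Radon measures on $\Omega\times[0,\infty)$;
\item[(A.iii)] $\mu_t$ is integral for a.e.\ $t$;
\item[(A.iv)] $t\mapsto\mu_t(\Omega)$ is continuous outside a countable set $B$, and nonincreasing on $[0,\infty)\setminus B$.
\end{itemize}
\item[(B)] There is $\psi\in C^{0,1/2}([0,\infty);L^1(\Omega))\cap BV_{loc}(\Omega\times[0,\infty))$, with $\psi(\cdot,t)=\chi_{E(t)}$, such that:
\begin{itemize}
\item[(B.i)] $E(0)=U_0$ up to a null set, and $\phi^\ep\to2\psi-1$ in $L^1_{loc}(\Omega\times[0,\infty))$ and a.e.;
\item[(B.ii)] $|E(t)|=|E(0)|$ for every $t\ge0$;
\item[(B.iii)] $\|\nabla\chi_{E(t)}\|\le\mu_t$ and $\partial^*E(t)\subset\supp\mu_t$ for every $t\ge0$;
\item[(B.iv)] for every $t\ge0$, $\supp\mu_t\cap O=\emptyset$, and $O_+\subset E(t)\subset\Omega\setminus O_-$ up to null sets.
\end{itemize}
\item[(C)] There are $\ep_1\in(0,1)$ and $\lambda\in L^2_{loc}([0,\infty))$ such that, for every $T>0$,
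\[
\sup_{\ep<\ep_1}\int_0^T|\lambda^\ep|^2dt<\infty\qquad\text{and}\qquad\lambda^\ep\to\lambda\text{ weakly in }L^2(0,T).
\]
\item[(D)] $(\mu_t)$ is an $L^2$-flow on $G$. There is a measurable function $\theta$ with values in $\N$ such that, for a.e.\ $t$, the generalized velocity satisfies
\[
v=h-\frac\lambda\theta\nu\qquad\Hd\text{-a.e.\ on }\partial^*E(t)\cap G.
\]
Here $h$ is the generalized mean curvature of $\mu_t$ and $\nu$ is the inner unit normal of $E(t)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:N}
Condition \eqref{eq:N} is automatic when $G$ is connected, because $0<|U_0\cap G|<|G|$. It is not printed in \cite{J25}. However, the proof of \cite[Proposition 5]{J25} solves a Neumann problem on $G$ under a single compatibility condition, which presupposes that $G$ is connected. Theorem \ref{thm:main} therefore covers the case treated there, and all disconnected cases apart from finitely many values of the volume. The Appendix shows that (C) can fail without \eqref{eq:N}.
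\end{remark}

\begin{remark}
The constant in \eqref{eq:L2flow} depends on $T$, as in \cite{MR08}, where the time interval is bounded. This dependence is not displayed in \cite[Definition 1]{J25}, but the estimates from which (D) is derived there also depend on $T$. We obtain $C_T=C\sqrt{1+T}$.
\end{remark}

We will use the following classical results.
\begin{itemize}
\item[(R1)] \emph{Besicovitch's theorems} \cite[Section 2.4]{AFP00}. Let $F_1,F_2\ge0$ be integrable on $\Omega$. If every point of a Borel set $A$ is the center of a ball $B$ of radius less than $1/4$ with $\int_BF_1\le\int_BF_2$, then $\int_AF_1\le C_d\int_\Omega F_2$. Also, for Radon measures $\gamma$ and $\mu$, the ratio $\gamma(B_\rho(x))/\mu(B_\rho(x))$ has a finite limit as $\rho\to0$ for $\mu$-a.e.\ $x$.
\item[(R2)] \emph{Allard's rectifiability theorem} \cite[5.5]{A72}. A varifold $V$ is rectifiable if $|\delta V(X)|\le C\|X\|_{C^0}$ and $\liminf_{\rho\to0}\rho^{1-d}\|V\|(B_\rho(x))>0$ for $\|V\|$-a.e.\ $x$. In that case $V$ is determined by $\|V\|$, and its blow-ups at $\|V\|$-a.e.\ $x$ converge to the tangent plane counted with the multiplicity $\theta(x)\in(0,\infty)$.
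\item[(R3)] \emph{The Calder\'on--Zygmund inequality} \cite[Theorem 6.2.7]{G14}. The operators $\partial_a\partial_b\Delta^{-1}$ on $\R^{d-1}$ are of weak type $(1,1)$: for $F\in C^1_c$ and $\tau>0$ we have $|\{|\partial_a\partial_b\Delta^{-1}F|>\tau\}|\le C_d\|F\|_{L^1}/\tau$.
\end{itemize}

\section{Settings}

\subsection{Well-prepared initial data}\label{ss:data}

In \cite[Subsection 2.1]{J25}, the parameter $\ep$ runs through a sequence $\ep_i\to0$ and $\phi^{\ep}_0=\tanh(r^{\ep}_0/\ep)$. The function $r^{\ep_i}_0$ is a smoothing of the signed distance to a $C^3$ hypersurface approximating $\partial U_0$. We use only three properties of these data, and Theorem \ref{thm:main} holds for any data that have them:
\begin{itemize}
\item[(I1)] $r^\ep_0\in C^3(\Omega)$ and $|\nabla r^\ep_0|\le1$;
\item[(I2)] $\sup_\ep\mu^\ep_0(\Omega)<\infty$, and $\phi^\ep_0\to2\chi_{U_0}-1$ in $L^1(\Omega)$;
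\item[(I3)] $\liminf_{\ep\to0}\min_K(\pm r^\ep_0)>0$ for every compact $K\subset O_\pm$.
\end{itemize}
The last one says that the approximating hypersurfaces keep away from the obstacles, as $\partial U_0$ does. In \cite{J25} this is used for the case $t=0$ of Proposition 4.

Throughout, $\ep$ is sufficiently small and $C$ denotes constants independent of $\ep$ and $t$. Standard parabolic theory gives a unique classical solution of \eqref{eq:AC} for a short time. The constants $\pm1$ solve the equation whatever $g^\ep$ is, so $|\phi^\ep|<1$ by the strong maximum principle, and the solution is global. By Schauder theory, $\nabla\phi^\ep$ is continuous up to $t=0$, and the equation may be differentiated in $x$ for $t>0$.

\subsection{Energy dissipation}

Define
\[
\mathcal E^\ep(t):=\int e\,dx+\frac{\ep^\alpha}2|\lambda^\ep|^2-\int f^\ep k(\phi^\ep)\,dx,\qquad D^\ep(t):=\int\ep(\partial_t\phi^\ep)^2dx.
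\]
For any $C^1$ function $\zeta(x,t)$, integration by parts gives
\begin{equation}\label{eq:local}
\frac d{dt}\int\zeta e\,dx=\int\big(e\,\partial_t\zeta-\ep\,\partial_t\phi^\ep\,\nabla\phi^\ep\cdot\nabla\zeta-\zeta H\partial_t\phi^\ep\big)\,dx.
\end{equation}

\begin{proposition}\label{prop:energy}
We have $\frac d{dt}\mathcal E^\ep=-D^\ep$. Consequently,
\begin{equation}\label{eq:energy}
\sup_{t\ge0}\int e\,dx+\int_0^\infty D^\ep dt\le C,\qquad|\lambda^\ep|+|g^\ep|+\sqrt\ep\,|\nabla g^\ep|\le C\ep^{-\alpha/2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:local} with $\zeta=1$, we have $\frac d{dt}\int e\,dx=-D^\ep+\int g^\ep\partial_tk(\phi^\ep)\,dx$. By \eqref{eq:g}, the other two terms of $\mathcal E^\ep$ have total derivative $-\int g^\ep\partial_tk(\phi^\ep)\,dx$. The bounds follow because $\mathcal E^\ep(0)\le C$, $|f^\ep k(\phi^\ep)|\le C$ and $|\nabla\eta^\ep|+|\nabla f^\ep|\le C/\sqrt\ep$.
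\end{proof}

The next statement is the usual compactness of the phases \cite{BK91}. Put $\psi^\ep:=\frac12+\sigma^{-1}k(\phi^\ep)$. Then
\begin{equation}\label{eq:psi}
2\psi^\ep-1=\phi^\ep+\tfrac12\phi^\ep w,\qquad\int w^2dx\le C\ep,\qquad\sigma|\nabla\psi^\ep|=w|\nabla\phi^\ep|\le e.
\end{equation}

\begin{proposition}\label{prop:psi}
For $0\le t_1<t_2$ we have $\int_{t_1}^{t_2}\!\int|\partial_t\psi^\ep|\,dx\,dt\le C\sqrt{t_2-t_1}$. For any $\ep_j\to0$ and $t_j\ge0$, a subsequence of $\psi^{\ep_j}(\cdot,t_j)$ converges in $L^1(\Omega)$ to some $\chi_F$ with $|F\cap G|=|U_0\cap G|$.
\end{proposition}

\begin{proof}
The first claim follows from $\sigma\partial_t\psi^\ep=w\,\partial_t\phi^\ep$, the Cauchy--Schwarz inequality and \eqref{eq:energy}. By \eqref{eq:psi}, the functions $\psi^{\ep_j}(\cdot,t_j)$ are bounded in $BV(\Omega)$, and their limits take only the values $0$ and $1$. Finally, $\eta^\ep\to\chi_G$ and $\psi^\ep(\cdot,0)\to\chi_{U_0}$ in $L^1$, while
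\[
\sigma\Big|\int\eta^\ep\big(\psi^\ep(\cdot,0)-\psi^\ep(\cdot,t)\big)dx\Big|=\ep^\alpha|\lambda^\ep(t)|\le C\ep^{\alpha/2}.\qedhere
\]
\end{proof}

\section{Barrier functions inside the obstacles}\label{sec:barrier}

Write $\phi^\ep=\tanh(r^\ep/\ep)$ and regard $g^\ep$ as a given function. Then \eqref{eq:AC} becomes $\mathcal N[r^\ep]=0$, where
\[
\mathcal N[r]:=\Delta r+\frac2\ep\tanh\Big(\frac r\ep\Big)(1-|\nabla r|^2)+g^\ep-\partial_tr.
\]
A function $\underline r$ with $\mathcal N[\underline r]>0$ that starts below $r^\ep$ cannot touch it for the first time at an interior point, because there we would have $\mathcal N[r^\ep]\ge\mathcal N[\underline r]$. We build such functions from the $C^2$ profile
\[
\Phi(z):=\int_0^z\frac{(1-\tau^3)_+^2}{1+\tau^3}\,d\tau,\qquad z>-1.
\]
It satisfies $\Phi'(0)=1$, $\Phi''(0)=0$ and $|\Phi''|\le C(1+\Phi'^2)$. Both $\Phi$ and $1-\Phi'$ are nondecreasing and have the sign of $z$. Moreover, $\Phi=\Phi(1)<1$ on $[1,\infty)$, and $\Phi\to-\infty$ as $z\to-1$.

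\begin{proposition}\label{prop:barrier}
For every compact $K\subset O_\pm$ there is $c>0$ such that $\pm r^\ep\ge c$ on $K\times[0,\infty)$ for all small $\ep$.
\end{proposition}

\begin{proof}
By symmetry and compactness, it suffices to treat a neighborhood of a point $x_1\in O_+$. Choose a ball with $x_1\in B_{R_0}(x_0)\subset O_+$, and $R<R_0$ with $|x_1-x_0|<R$ and $(d-1)/R<d/R_0$. By (I3), we can fix $\delta>0$ such that $|x_1-x_0|<R-\delta$, $R+\delta<R_0$, and $r^\ep_0>\delta$ on $B_{R+\delta}(x_0)$ for small $\ep$. On this ball $g^\ep=d/R_0$ for small $\ep$, and we define there
\[
\underline r(x):=\delta\Phi(z),\qquad z:=\frac{R-|x-x_0|}\delta.
\]
This function is constant on $B_{R-\delta}(x_0)$, and
\[
\mathcal N[\underline r]=\Big[\frac{\Phi''}\delta-\frac{(d-1)\Phi'}{|x-x_0|}+\frac d{R_0}\Big]+\frac2\ep\tanh\Big(\frac{\delta\Phi}\ep\Big)(1-\Phi'^2).
\]
The bracket is positive at $z=0$, hence for $|z|\le z_0$ with some $z_0>0$. It is at least $-C(1+\Phi'^2)$ everywhere. The last term is nonnegative, and for $|z|\ge z_0$ it is at least $(1+\Phi'^2)/(C\ep)$. Thus $\mathcal N[\underline r]>0$ for small $\ep$.

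Since $\underline r<r^\ep_0$ and $\underline r\to-\infty$ at $\partial B_{R+\delta}(x_0)$, we get $\underline r<r^\ep$ for all times. In particular, $r^\ep\ge\delta\Phi(1)$ on $B_{R-\delta}(x_0)$.
\end{proof}

\section{An $L^2$-estimate of the multiplier}

This is the only place where \eqref{eq:N} is used.

\begin{proposition}\label{prop:lambda}
There are $\ep_1\in(0,1)$ and $C$ such that, for $\ep<\ep_1$ and $t>0$,
\begin{equation}\label{eq:lambda}
|\lambda^\ep(t)|^2+\int\frac{H^2}\ep\,dx\le C\big(1+D^\ep(t)\big).
\end{equation}
In particular, the integral of the left-hand side over $(0,T)$ is at most $C(1+T)$.
\end{proposition}

\begin{proof}
Let $X\in C^1_c(G;\R^d)$. Multiplying \eqref{eq:AC} by $X\cdot\nabla\phi^\ep$ and using \eqref{eq:id} and \eqref{eq:energy}, we find
\[
\sigma|\lambda^\ep|\,\Big|\int\psi^\ep\dv X\,dx\Big|=\Big|\int\big(S:\nabla X-\ep\,\partial_t\phi^\ep\,X\cdot\nabla\phi^\ep\big)dx\Big|\le C\|X\|_{C^1}(1+D^\ep)^{1/2}.
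\]
Suppose that $|\lambda^{\ep_j}(t_j)|^2/(1+D^{\ep_j}(t_j))\to\infty$ for some $\ep_j\to0$ and $t_j>0$. Then the set $F$ of Proposition \ref{prop:psi} satisfies $\int_F\dv X\,dx=0$ for every such $X$. So $F\cap G$ is a union of components of $G$ up to a null set, which contradicts \eqref{eq:N}. This bounds $\lambda^\ep$. The bound on $H$ follows from $H=\ep\partial_t\phi^\ep-g^\ep w$ and $|g^\ep|\le|\lambda^\ep|+d/R_0$.
\end{proof}

\section{Discrepancy and density estimates}

\subsection{A pointwise bound of the gradient}

\begin{proposition}\label{prop:grad}
For small $\ep$ we have $\ep|\nabla\phi^\ep|\le w+\ep$ on $\Omega\times[0,\infty)$.
\end{proposition}

\begin{proof}
We drop the superscript. By \eqref{eq:energy} and $\alpha<1$, we may assume that $\ep|g|\le\frac12$ and $\ep|\nabla g|\le1$. Put $L:=\ep^2(\partial_t-\Delta)$ and $p:=\ep|\nabla\phi|$. The equation is $L\phi=(2\phi+\ep g)w$. Where $p>0$ we have $\Delta|\nabla\phi|\ge n\cdot\nabla\Delta\phi$, and hence
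\begin{align*}
Lp&\le\ep\,n\cdot\nabla L\phi\le2wp-2\phi(2\phi+\ep g)p+\ep,\\
Lw&=2p^2-2\phi(2\phi+\ep g)w.
\end{align*}
Subtracting gives
\[
L(p-w)\le-(2p+4\phi^2+2\ep g\phi)(p-w)+\ep.
\]
Where $p>w$, the first factor satisfies $2p+4\phi^2+2\ep g\phi\ge2w+2\phi^2-1=1$. By (I1), $p\le w$ at $t=0$. So a positive maximum of $p-w$ over $\Omega\times[0,T]$ occurs at a positive time, and there $0\le L(p-w)\le-(p-w)+\ep$.
\end{proof}

\subsection{Estimates at a fixed time}

Time plays no role from here to the end of Section \ref{sec:int}. We consider any sequence $\ep\to0$ and any functions $u=u^\ep\in C^2(\Omega;(-1,1))$ such that
\begin{equation}\label{eq:static}
\ep|\nabla u|\le w+\ep,\qquad\int\Big(e+\frac{H^2}\ep\Big)dx\le\Lambda,\qquad\sigma^{-1}e\,dx\to\mu_*
\end{equation}
for some number $\Lambda$ and some Radon measure $\mu_*$. Constants may now depend on $\Lambda$.

\begin{lemma}\label{lem:basic}
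Under \eqref{eq:static}, we have $\ep|\nabla u|\le2$ and $\xi\le w+\ep\le2$. Moreover, for $b\in(0,1)$,
\begin{equation}\label{eq:basic}
\int\Big(|H\nabla u|+\frac w\ep+\ep^3|\nabla^2u|^2\Big)dx\le C,\qquad\int_{\{w<b\}}e\,dx\le Cb+\ep.
\end{equation}
\end{lemma}

\begin{proof}
The pointwise bounds are immediate, and $\int|H\nabla u|\le C$ by the Cauchy--Schwarz inequality. Integration by parts and $u^2=1-w$ give
\[
\int\frac{2w}\ep=\int\Big(uH+\ep|\nabla u|^2+\frac{2w^2}\ep\Big)\le C,\qquad
\int\ep^3|\nabla^2u|^2=\int\ep^3(\Delta u)^2=\int\ep\Big(H-\frac{2uw}\ep\Big)^2\le C.
\]
On $\{w<b\}$ we have $e=w^2/\ep+\xi\le bw/\ep+b+\ep$, which gives the last bound.
\end{proof}

\begin{proposition}\label{prop:xi}
Under \eqref{eq:static}, we have $\int|\xi|\,dx\to0$, and $\liminf_{\rho\to0}\rho^{1-d}\mu_*(B_\rho(x))>0$ for $\mu_*$-a.e.\ $x$.
\end{proposition}

\begin{proof}
Fix $b\in(0,1)$. Below, $c_b$, $\rho_b$ and $C_b$ are positive and depend only on $b$, $d$ and $\Lambda$. Consider the closed set
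\[
A^\ep:=\Big\{x:\ w(x)\ge b\ \text{ and }\ b\int_{B_\rho(x)}|H\nabla u|\le\int_{B_\rho(x)}e\ \text{ for all }\rho<\tfrac14\Big\}.
\]
By (R1) and \eqref{eq:basic},
\begin{equation}\label{eq:bad}
\int_{\Omega\setminus A^\ep}e\,dx\le Cb+\ep.
\end{equation}

Let $x\in A^\ep$, and write $B_\rho=B_\rho(x)$ and $\Theta(\rho):=\rho^{1-d}\int_{B_\rho}e$. Apply the divergence theorem to the field $y\mapsto S(y)(y-x)$. Since $S\le eI$, \eqref{eq:id} gives
\[
\rho\int_{\partial B_\rho}e\,d\Hd\ge\int_{B_\rho}\big((d-1)e-\xi-\rho|H\nabla u|\big)\,dy.
\]
The bound $\xi\le2$ implies $-\xi\ge|\xi|-4$. Therefore
\begin{equation}\label{eq:mono}
\Theta'(\rho)\ge\rho^{-d}\int_{B_\rho}|\xi|\,dy-4\omega_d-\frac{\Theta(\rho)}b\qquad\text{for }\rho<\tfrac14.
\end{equation}
As $|\nabla w|\le4/\ep$, we have $w\ge b/2$ on $B_{b\ep/8}$, so $\Theta(\ep)\ge2c_b$ for some $c_b$. Dropping the term with $\xi$ in \eqref{eq:mono} and integrating, we find $\rho_b<\frac14$ such that
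\begin{equation}\label{eq:lower}
\Theta(\rho)\ge2c_b\exp(-\rho/b)-4\omega_d\rho\ge c_b\qquad\text{for }\ep\le\rho\le\rho_b.
\end{equation}

\emph{The discrepancy.} Divide \eqref{eq:mono} by $\Theta$ and integrate. By \eqref{eq:lower} and $\Theta(\rho_b)\le\Lambda\rho_b^{1-d}$,
\[
\int_\ep^{\rho_b}\frac{\int_{B_\rho}|\xi|}{\int_{B_\rho}e}\,\frac{d\rho}\rho\le C_b.
\]
Thus every $x\in A^\ep$ is the center of a ball for which the ratio in the integrand is at most $C_b/\log(\rho_b/\ep)$. By (R1), $\int_{A^\ep}|\xi|\to0$. Since $|\xi|\le e$, \eqref{eq:bad} gives $\limsup\int|\xi|\le Cb$, and $b$ is arbitrary.

\emph{The density.} Along a subsequence, $\sigma^{-1}e\chi_{A^\ep}dx\to\mu_b\le\mu_*$. Each $x\in\supp\mu_b$ is a limit of points of $A^\ep$, so \eqref{eq:lower} gives $\sigma\mu_*(B_{2\rho}(x))\ge c_b\rho^{d-1}$ for $\rho\le\rho_b$. By \eqref{eq:bad}, $\mu_*(\Omega\setminus\supp\mu_b)\le(\mu_*-\mu_b)(\Omega)\le Cb$. Again $b$ is arbitrary.
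\end{proof}

\section{Rectifiability and integrality}\label{sec:int}

\subsection{Two lemmas}

The first lemma is a form of Allard's strong constancy lemma \cite{A86}, and its proof follows \cite{DDG18}. We write $B'_\rho$ for balls centered at $0$ in $\R^{d-1}$.

\begin{lemma}\label{lem:const}
Let $m_j$ be $C^1$ functions and $Q_j$ be $C^1$ matrix fields on $B'_2$ with $\nabla m_j=\dv Q_j+F_j$. Suppose that $m_j$ and $F_j$ are bounded in $L^1$, that $Q_j\to0$ in $L^1$, and that $m_j$ converges to a constant $c$ in distributions. Then $m_j\to c$ in measure on $B'_1$.
\end{lemma}

\begin{proof}
Take $\zeta\in C^\infty_c(B'_2)$ with $\zeta=1$ on $B'_1$. Let $\Gamma\in L^1_{loc}$ be the gradient of the fundamental solution of $\Delta$ on $\R^{d-1}$. Then
\[
\zeta m_j=\Gamma*\nabla(\zeta m_j)=\Gamma*(\zeta F_j+m_j\nabla\zeta-Q_j\nabla\zeta)+\Gamma*\dv(\zeta Q_j).
\]
The last term equals $\sum_{a,b}\partial_a\partial_b\Delta^{-1}(\zeta Q_j^{ab})$. It tends to $0$ in distributions, and in measure by (R3). The other term on the right is the convolution of $\Gamma$ with an $L^1$-bounded sequence supported in $B'_2$. By the Kolmogorov--Riesz criterion it is precompact in $L^1_{loc}$, so it converges there to its distributional limit $c\zeta$.
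\end{proof}

The second lemma counts transitions on a line.

\begin{lemma}\label{lem:1d}
Let $J=[-2,2]$, $\ep_j\to0$, and $u_j\in C^2(J;(-1,1))$ with $\ep_j|u_j'|\le2$. Put $w_j:=1-u_j^2$ and $q_j:=\ep_j^2(u_j')^2-w_j^2$. Suppose that
\[
\int_J\frac{|q_j|}{\ep_j}+\int_{J\setminus(-1,1)}\frac{w_j^2}{\ep_j}\to0,\qquad\int_J\Big(\frac{w_j}{\ep_j}+\ep_j^3(u_j'')^2\Big)\le C.
\]
Then the distance from $\int_Jw_j^2/\ep_j$ to $\sigma\mathbb Z$ tends to $0$.
\end{lemma}

\begin{proof}
We have $|q_j'|\le4\ep_j|u_j''|+8w_j/\ep_j$, so $\int_J\ep_j(q_j')^2\le C$. Hence
\[
\max_J|q_j|^{3/2}\le\min_J|q_j|^{3/2}+\frac32\Big(\int_J\frac{|q_j|}{\ep_j}\Big)^{1/2}\Big(\int_J\ep_j(q_j')^2\Big)^{1/2}\to0.
\]
Choose $z_j^-\in[-2,-1]$ and $z_j^+\in[1,2]$ with $w_j(z_j^\pm)\le C\ep_j$. Then choose $b_j\to0$ larger than $w_j(z_j^\pm)$ and $\max|q_j|^{1/2}$, and let $J_j:=(z_j^-,z_j^+)\cap\{w_j>b_j\}$.

On $J_j$ we have $w_j^2>|q_j|$, so $u_j'\ne0$. At both ends of each component of $J_j$ we have $w_j=b_j$. Thus $u_j$ maps each component monotonically onto $(-\sqrt{1-b_j},\sqrt{1-b_j})$. If $N_j$ is the number of components, then
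\[
\int_{J_j}w_j|u_j'|=2N_j\,k\big(\sqrt{1-b_j}\big)=N_j(\sigma+o(1)).
\]
Now $\big|w_j|u_j'|-w_j^2/\ep_j\big|\le|q_j|/\ep_j$, and $\int_{J\setminus J_j}w_j^2/\ep_j\le Cb_j+o(1)$. So $N_j$ is bounded and $\int_Jw_j^2/\ep_j=N_j\sigma+o(1)$.
\end{proof}

\subsection{The limit measure}

\begin{theorem}\label{thm:static}
Under \eqref{eq:static}, the measure $\mu_*$ is integral and $\sigma^{-1}S\,dx\to(T_x\mu_*)\,d\mu_*$.
\end{theorem}

\begin{proof}
\emph{Rectifiability.} Let $V$ be a subsequential limit of the varifolds $\sigma^{-1}e\,dx\otimes\delta_{I-n\otimes n}$, so that $\|V\|=\mu_*$. By \eqref{eq:id} and Proposition \ref{prop:xi},
\[
\sigma\,\delta V(X)=\lim\int S:\nabla X\,dx=\lim\int H\nabla u\cdot X\,dx.
\]
This is bounded by $C\|X\|_{C^0}$. By Proposition \ref{prop:xi} and (R2), $V$ is rectifiable and determined by $\mu_*$. So the whole sequence converges to $V$, and \eqref{eq:id} gives the convergence of $S$.

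\emph{Blow-up.} Pass to a subsequence along which $(|H\nabla u|+w/\ep+\ep^3|\nabla^2u|^2)\,dx$ converges to a measure $\gamma$. By (R1) and (R2), at $\mu_*$-a.e.\ $x_0$ the blow-ups of $V$ converge to a plane $P$ with multiplicity $\theta>0$, and $\gamma(B_\rho(x_0))=O(\rho^{d-1})$. We fix such a point and show that $\theta\in\N$. Choose coordinates $x=(x',x_d)$ with $P=\{x_d=0\}$, write $\nabla'$ for the gradient in $x'$, and let $Z:=B'_2\times(-2,2)$.

Consider $x\mapsto u^\ep(x_0+\rho x)$ with the parameter $\ep/\rho$. This rescaling multiplies the integrals of $e$, $|\xi|$, $w/\ep$ and $\ep^3|\nabla^2u|^2$ over corresponding sets by $\rho^{1-d}$, and that of $|H\nabla u|$ by $\rho^{2-d}$. Take $\rho_j\to0$, and for each $j$ take $\ep$ small enough. We obtain functions $u_j$ and parameters $\ep_j\to0$ with $\ep_j|\nabla u_j|\le2$ and $e_j\,dx\to\sigma\theta\Hd\lfloor_P$, such that
\begin{gather}
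\int_Z\big(|\xi_j|+\ep_j|\nabla'u_j|^2+e_j\chi_{\{|x_d|\ge1\}}\big)dx\to0,\label{eq:small}\\
\int_Z\Big(e_j+|H_j\nabla u_j|+\frac{w_j}{\ep_j}+\ep_j^3|\nabla^2u_j|^2\Big)dx\le C.\label{eq:bdd}
\end{gather}
For the second term of \eqref{eq:small} we used $\ep|\nabla'u|^2\le2e(1-n_d^2)$, where $1-n_d^2$ is a continuous function of the plane $I-n\otimes n$ that vanishes at $P$.

\emph{Choice of a line.} Take $\varphi\in C^\infty_c((-2,2))$ with $\varphi=1$ on $[-1,1]$, and put $m_j(x'):=\int_{-2}^2\varphi(x_d)e_j\,dx_d$. Integrating the first $d-1$ components of $\dv S_j=-H_j\nabla u_j$ against $\varphi$, we get $\nabla m_j=\dv Q_j+F_j$ with
\[
Q_j:=\int_{-2}^2\varphi\,\ep_j\nabla'u_j\otimes\nabla'u_j\,dx_d,\qquad F_j:=-\int_{-2}^2(\varphi'\ep_j\partial_du_j+\varphi H_j)\nabla'u_j\,dx_d.
\]
By \eqref{eq:small}, \eqref{eq:bdd} and Lemma \ref{lem:const}, $m_j\to\sigma\theta$ in measure on $B'_1$. Along a subsequence, for a.e.\ $x'\in B'_1$, we have $m_j(x')\to\sigma\theta$, and \eqref{eq:small} holds with the integral taken over the segment $\{x'\}\times(-2,2)$. By Fatou's lemma we can fix such an $x'$ for which, along a further subsequence, \eqref{eq:bdd} also holds on the segment.

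Lemma \ref{lem:1d} applies to $u_j(x',\cdot)$, since $q_j/\ep_j=2\xi_j-\ep_j|\nabla'u_j|^2$. As $e_j=w_j^2/\ep_j+\xi_j$, we conclude that
\[
\sigma\theta=\lim m_j(x')=\lim\int_{-2}^2\frac{w_j^2(x',x_d)}{\ep_j}\,dx_d\in\sigma\mathbb Z.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We pass to subsequences without relabeling.

\medskip
\noindent\textbf{Part (C).} This is Proposition \ref{prop:lambda} together with weak compactness in $L^2(0,T)$.

\medskip
\noindent\textbf{Parts (A.i)--(A.iii).} Let $\zeta\in C^1(\Omega)$. By \eqref{eq:local}, \eqref{eq:energy} and \eqref{eq:lambda}, the functions $t\mapsto\mu^\ep_t(\zeta)$ are bounded in $BV(0,T)$ for each $T$. Apply Helly's theorem for a countable family of such $\zeta$ that is dense in $C(\Omega)$ and contains $1$. With the mass bound, this gives (A.i). It also shows that $t\mapsto\mu_t(\Omega)$ has locally bounded variation, so its set $B$ of discontinuities is countable. Dominated convergence gives (A.ii).

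By Fatou's lemma, for a.e.\ $t$ there is a subsequence, depending on $t$, along which $D^\ep(t)$ is bounded. Along any such subsequence, $\phi^\ep(\cdot,t)$ satisfies \eqref{eq:static} with $\mu_*=\mu_t$, by Propositions \ref{prop:energy}, \ref{prop:lambda} and \ref{prop:grad}. Theorem \ref{thm:static} gives (A.iii).

\medskip
\noindent\textbf{Part (B).} By Proposition \ref{prop:psi} and the Arzel\`a--Ascoli theorem, $\psi^\ep\to\psi$ in $C([0,T];L^1(\Omega))$ for every $T$. Moreover, $\psi(\cdot,t)=\chi_{E(t)}$ with $|E(t)\cap G|=|U_0\cap G|$. The bounds in Proposition \ref{prop:psi} and \eqref{eq:psi} give the stated regularity of $\psi$.

Part (B.i) follows from (I2) and the first two relations in \eqref{eq:psi}. The third relation and lower semicontinuity give $\|\nabla\chi_{E(t)}\|\le\mu_t$. Since $\partial^*E(t)\subset\supp\|\nabla\chi_{E(t)}\|$, this proves (B.iii).

On a compact set $K\subset O_\pm$, Proposition \ref{prop:barrier} gives $\phi^\ep\to\pm1$ and $w\le4\exp(-2c/\ep)$. Then $e\le w^2/\ep+w+\ep\to0$ uniformly on $K$, by Proposition \ref{prop:grad}. This proves (B.iv). As $|\partial O|=0$, (B.ii) follows.

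\medskip
\noindent\textbf{Part (A.iv).} By (C), we may assume that $\ep^\alpha|\lambda^\ep(t)|^2\to0$ for a.e.\ $t$. For these $t$, (A.i) and (B.iv) give
\[
\mathcal E^\ep(t)\to\sigma\mu_t(\Omega)-\frac{2d}{3R_0}|O|.
\]
Since $\mathcal E^\ep$ is nonincreasing, $\mu_t(\Omega)$ is nonincreasing on a set of times of full measure. By continuity it is nonincreasing on $[0,\infty)\setminus B$.

\medskip
\noindent\textbf{Part (D).} We argue as in \cite{MR08}. Put $P(x,t):=T_x\mu_t$. This is $\mu$-measurable, since it is the $\mu$-a.e.\ limit of $(d-1)M_j/\tr M_j$ for the Borel functions
\[
M_j(x,t):=\int_{\R^d}(1-j|y-x|)_+\,(y-x)\otimes(y-x)\,d\mu_t(y).
\]
We first claim that
\begin{equation}\label{eq:S}
\sigma^{-1}S\,dx\,dt\to P\,d\mu.
\end{equation}
For a continuous matrix field $\Psi$ on $\Omega\times[0,T]$, the functions
\[
a^\ep(t):=\Big|\sigma^{-1}\int S:\Psi\,dx-\int P:\Psi\,d\mu_t\Big|
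\]
are uniformly bounded. For each $\ell>0$, Theorem \ref{thm:static} shows that $a^\ep\chi_{\{D^\ep\le\ell\}}\to0$ a.e. The set $\{t:D^\ep(t)>\ell\}$ has measure at most $C/\ell$. So $\limsup\int_0^Ta^\ep dt\le C\|\Psi\|_{C^0}/\ell$, and \eqref{eq:S} follows.

Let $Y^\ep$ be either $\ep\partial_t\phi^\ep$ or $H$. In both cases $\int_0^T\!\int(Y^\ep)^2/\ep\,dx\,dt\le C(1+T)$. Hence $-\sigma^{-1}Y^\ep\nabla\phi^\ep\,dx\,dt$ converges along a subsequence to a vector measure $\mathbf m$. Recall that $\ep\nabla\phi^\ep\otimes\nabla\phi^\ep=eI-S$. For $X\in C_c(\Omega\times[0,T);\R^d)$, the Cauchy--Schwarz inequality, (A.ii) and \eqref{eq:S} give
\[
|\mathbf m(X)|^2\le C(1+T)\lim\int_0^T\!\!\int\frac\ep\sigma(X\cdot\nabla\phi^\ep)^2dx\,dt=C(1+T)\int_0^T\!\!\int|X-PX|^2d\mu_t\,dt.
\]
So $\mathbf m$ has a density in $L^2(\mu\lfloor_{\Omega\times(0,T)})$, and the inequality extends to all $X$ in this space. Taking $X$ tangential shows that the density is normal to $T_x\mu_t$. We call it $v$ when $Y^\ep=\ep\partial_t\phi^\ep$, and $h$ when $Y^\ep=H$.

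It remains to pass to the limit in three identities. First, $\dv S=-H\nabla\phi^\ep$ and \eqref{eq:S} give $\iint P:\nabla X\,d\mu=-\iint h\cdot X\,d\mu$ for $X\in C^1_c(\Omega\times(0,\infty);\R^d)$. We test with functions of $t$ multiplied by members of a countable dense subset of $C^1(\Omega;\R^d)$. This shows that $h(\cdot,t)$ is the generalized mean curvature of $\mu_t$ for a.e.\ $t$.

Second, for $\zeta\in C^1_c(\Omega\times(0,T))$, integrating \eqref{eq:local} in time gives
\[
\Big|\int_0^T\!\!\int(\partial_t\zeta+\nabla\zeta\cdot v)\,d\mu_t\,dt\Big|=\lim\frac1\sigma\Big|\int_0^T\!\!\int\zeta H\partial_t\phi^\ep\,dx\,dt\Big|\le C\sqrt{1+T}\,\|\zeta\|_{C^0}.
\]
Thus $(\mu_t)$ is an $L^2$-flow with velocity $v$ on $\Omega$, and in particular on $G$.

Third, in $G$ we have $(\ep\partial_t\phi^\ep-H)\nabla\phi^\ep=\sigma\lambda^\ep\nabla\psi^\ep$. For $X\in C^1_c(G\times(0,T);\R^d)$, the weak convergence of $\lambda^\ep$ and the uniform convergence of $\psi^\ep$ in $L^1(\Omega)$ give
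\[
\int_0^T\!\!\int(v-h)\cdot X\,d\mu_t\,dt=\lim\int_0^T\lambda^\ep\int\psi^\ep\dv X\,dx\,dt=-\int_0^T\lambda\int_{\partial^*E(t)}\nu\cdot X\,d\Hd\,dt.
\]
Hence $(v-h)\mu_t=-\lambda\nu\,\Hd\lfloor_{\partial^*E(t)}$ in $G$ for a.e.\ $t$. By (A.iii), $\mu_t=\theta\Hd\lfloor_{\Sigma_t}$ for a rectifiable set $\Sigma_t$. The multiplicity $\theta(x,t)\in\N$ is the $(d-1)$-density of $\mu_t$ at $x$, and so is measurable. By (B.iii), $\partial^*E(t)\subset\Sigma_t$ up to an $\Hd$-null set. Therefore $\theta(v-h)=-\lambda\nu$ holds $\Hd$-a.e.\ on $\partial^*E(t)\cap G$. \qed

\appendix
\section*{Appendix}

We justify the last sentence of Remark \ref{rmk:N}. Nothing here is used in the proof of Theorem \ref{thm:main}. In the example, one disc grows at the expense of another until it fills its cavity, and a small excess of volume has nowhere to go.

Let $d=2$, $a=\frac1{10}$, $x_1=(0,0)$ and $x_2=(\frac12,\frac12)$. Take $G=B_a(x_1)\cup B_a(x_2)$, $O_-=\Omega\setminus\overline G$ and $O_+=\emptyset$. For small $\tau\ge0$, put
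\[
U^\tau:=B_{4a/5}(x_1)\cup B_{\sqrt{9a^2/25+\tau^2}}(x_2).
\]
Its area is $\pi(a^2+\tau^2)$, so \eqref{eq:N} holds for $\tau>0$ and fails for $\tau=0$.

\begin{proposition}
For $U_0=U^0$ there are initial data, constructed as in \cite[Subsection 2.1]{J25} and satisfying (I1)--(I3), such that $\int_0^2|\lambda^\ep|^2dt\to\infty$.
\end{proposition}

\begin{proof}
Fix a smooth odd function that is the identity near $0$, has derivative in $[0,1]$, and is constant on $[a/2,\infty)$. Compose it with the signed distance to $\partial U^\tau$ to obtain a smooth function $\tilde r^\tau$. For fixed $\tau>0$, apply Theorem \ref{thm:main} with $r^\ep_0=\tilde r^\tau$ to obtain $E(t)$ and $\lambda$. For $j=1,2$, let $R_j$ solve $R_j'=\lambda-1/R_j$, starting from the radius of the $j$th disc. Let $t_j$ be the time at which $R_j$ leaves $(0,a)$.

\emph{Step 1: $E(t)\cap B_a(x_j)=B_{R_j(t)}(x_j)$ up to a null set, for $t<t_j$.} Fix $T<t_j$. For small $\kappa>0$, solve
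\[
R_\pm'=\lambda^\ep-\frac1{R_\pm}\mp\kappa,\qquad R_\pm(0)=R_j(0)\mp\kappa.
\]
Since $\int_0^t\lambda^\ep\to\int_0^t\lambda$ uniformly on $[0,T]$, Gronwall's inequality gives $R_\pm\to R_j$ uniformly there as $\ep,\kappa\to0$. On $B_{2a}(x_j)\cap\{z>-1\}$ define
\[
r_\pm:=\pm\delta\Phi(z),\qquad z:=\pm\frac{R_\pm(t)-|x-x_j|}\delta.
\]
Take $\delta>0$ small, depending on $\kappa$ but not on $\ep$. Then $r_+<r^\ep<r_-$ at $t=0$. By Proposition \ref{prop:barrier}, $r^\ep<r_-$ on $\partial B_{2a}(x_j)$. Also, $g^\ep=\lambda^\ep$ wherever $\Phi'\ne0$. Hence
\[
\pm\mathcal N[r_\pm]=\Big[\frac{\Phi''}\delta+\Phi'\Big(\kappa\pm\frac1{R_\pm}\mp\frac1{|x-x_j|}\Big)\Big]+(1-\Phi')\Big[\frac2\ep\tanh\Big(\frac{\delta\Phi}\ep\Big)(1+\Phi')\pm g^\ep\Big].
\]
The first term is at least $\kappa/2$ for $|z|\le z_0$, with $z_0>0$ independent of $\ep$, and at least $-C(1+\Phi'^2)$ everywhere. Recall that $|g^\ep|\le C\ep^{-1/2}$. The second term is therefore nonnegative where $\delta|\Phi|\ge\ep$, and at least $-C\sqrt\ep$ where $\delta|\Phi|<\ep$. For $|z|\ge z_0$ it is at least $(1+\Phi'^2)/(C\ep)$.

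So $\pm\mathcal N[r_\pm]>0$ for small $\ep$, and $r_+<r^\ep<r_-$ up to time $T$, as in Section \ref{sec:barrier}. Thus $\phi^\ep>0$ on $B_{R_+}(x_j)$ and $\phi^\ep<0$ on $B_a(x_j)\setminus B_{R_-}(x_j)$. Let $\ep\to0$ and then $\kappa\to0$.

\emph{Step 2: $K_\tau:=\int_0^2\lambda^2dt\to\infty$ as $\tau\to0$.} Before the time $t_*:=\min\{t_1,t_2\}$, Step 1 and (B.ii) give $R_1^2+R_2^2=a^2+\tau^2$. We also have
\[
(R_1-R_2)'=\frac{R_1-R_2}{R_1R_2},\qquad R_1(0)-R_2(0)\ge\frac a6.
\]
It follows that $t_*\le a^2\log6<1$, that $R_1(t_*)=a$, and that $R_2(t_*)=\tau$. On $[t_*,t_2)$, volume preservation forces $R_2\ge\tau$, while
\[
(\log R_2^2)'=\frac{2\lambda}{R_2}-\frac2{R_2^2}\le\lambda^2-\frac1{R_2^2}.
\]
Hence $R_2^2\le\tau^2\exp(K_\tau)$ on $[t_*,\min\{t_2,2\})$. If $\tau^2\exp(K_\tau)<a^2$, then $t_2>2$, and integration over $[t_*,2]$ gives $0\le K_\tau-\tau^{-2}\exp(-K_\tau)$. Otherwise $K_\tau\ge2\log(a/\tau)$. Either bound forces $K_\tau\to\infty$.

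\emph{Step 3: choice of the data.} Approximate $U^0$ by the smooth sets $U^{\tau_i}$ with $\tau_i\downarrow0$, and take $r^{\ep_i}_0=\tilde r^{\tau_i}$. Choose $\ep_i\to0$, from the subsequence used for $\tau_i$, so small that
\[
\|\nabla^l\tilde r^{\tau_i}\|_{C^0}\le\ep_i^{1-l}\quad(l=1,2,3),\qquad\mu^{\ep_i}_0(\Omega)\le\mathcal H^1(\partial U^{\tau_i})+1,\qquad\int_0^2|\lambda^{\ep_i}|^2dt\ge K_{\tau_i}-1.
\]
The last inequality can be arranged by weak lower semicontinuity of the $L^2$ norm. These data have the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A72} W. K. Allard. On the first variation of a varifold. \emph{Ann. of Math.}, 95:417--491, 1972.

\bibitem{A86} W. K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.}, 44:1--28, 1986.

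\bibitem{ACN12} L. Almeida, A. Chambolle, and M. Novaga. Mean curvature flow with obstacles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 29:667--681, 2012.

\bibitem{AFP00} L. Ambrosio, N. Fusco, and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BBO01} F. Bethuel, H. Brezis, and G. Orlandi. Asymptotics for the Ginzburg--Landau equation in arbitrary dimensions. \emph{J. Funct. Anal.}, 186:432--520, 2001.

\bibitem{BK91} L. Bronsard and R. V. Kohn. Motion by mean curvature as the singular limit of Ginzburg--Landau dynamics. \emph{J. Differential Equations}, 90:211--237, 1991.

\bibitem{BS97} L. Bronsard and B. Stoth. Volume-preserving mean curvature flow as a limit of a nonlocal Ginzburg--Landau equation. \emph{SIAM J. Math. Anal.}, 28:769--807, 1997.

\bibitem{C96} X. Chen. Global asymptotic limit of solutions of the Cahn--Hilliard equation. \emph{J. Differential Geom.}, 44:262--311, 1996.

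\bibitem{DDG18} G. De Philippis, A. De Rosa, and F. Ghiraldin. Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies. \emph{Comm. Pure Appl. Math.}, 71:1123--1148, 2018.

\bibitem{FI26} M. Freguglia and M. Inversi. Diffuse approximation of the Willmore energy via the Allen--Cahn first variation. arXiv:2612.31321, 2026.

\bibitem{G14} L. Grafakos. \emph{Classical Fourier Analysis}. Third edition, Springer, 2014.

\bibitem{HT00} J. E. Hutchinson and Y. Tonegawa. Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory. \emph{Calc. Var. Partial Differential Equations}, 10:49--84, 2000.

\bibitem{I93} T. Ilmanen. Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature. \emph{J. Differential Geom.}, 38:417--461, 1993.

\bibitem{J25} J. Jang. Existence of weak solutions to volume-preserving mean curvature flow with obstacles. arXiv:2501.03455, 2025.

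\bibitem{KK20} I. Kim and D. Kwon. Volume preserving mean curvature flow for star-shaped sets. \emph{Calc. Var. Partial Differential Equations}, 59:81, 2020.

\bibitem{MN15} G. Mercier and M. Novaga. Mean curvature flow with obstacles: existence, uniqueness and regularity of solutions. \emph{Interfaces Free Bound.}, 17:399--426, 2015.

\bibitem{M85} L. Modica. A gradient bound and a Liouville theorem for nonlinear Poisson equations. \emph{Comm. Pure Appl. Math.}, 38:679--684, 1985.

\bibitem{MR08} L. Mugnai and M. R\"oger. The Allen--Cahn action functional in higher dimensions. \emph{Interfaces Free Bound.}, 10:45--78, 2008.

\bibitem{MSS16} L. Mugnai, C. Seis, and E. Spadaro. Global solutions to the volume-preserving mean-curvature flow. \emph{Calc. Var. Partial Differential Equations}, 55:18, 2016.

\bibitem{NT25} K. Nik and K. Takasao. On an obstacle problem for the Brakke flow with a generalized right-angle boundary condition. \emph{SIAM J. Math. Anal.}, 57:452--494, 2025.

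\bibitem{PS21} A. Pigati and D. Stern. Minimal submanifolds from the abelian Higgs model. \emph{Invent. Math.}, 223:1027--1095, 2021.

\bibitem{RS06} M. R\"oger and R. Sch\"atzle. On a modified conjecture of De Giorgi. \emph{Math. Z.}, 254:675--714, 2006.

\bibitem{Sa08} N. Sato. A simple proof of convergence of the Allen--Cahn equation to Brakke's motion by mean curvature. \emph{Indiana Univ. Math. J.}, 57:1743--1751, 2008.

\bibitem{S83} L. Simon. \emph{Lectures on Geometric Measure Theory}. Australian National University, 1983.

\bibitem{T17} K. Takasao. Existence of weak solution for volume preserving mean curvature flow via phase field method. \emph{Indiana Univ. Math. J.}, 66:2015--2035, 2017.

\bibitem{T21} K. Takasao. On obstacle problem for Brakke's mean curvature flow. \emph{SIAM J. Math. Anal.}, 53:6355--6369, 2021.

\bibitem{T23} K. Takasao. The existence of a weak solution to volume preserving mean curvature flow in higher dimensions. \emph{Arch. Ration. Mech. Anal.}, 247:52, 2023.

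\bibitem{TT16} K. Takasao and Y. Tonegawa. Existence and regularity of mean curvature flow with transport term in higher dimensions. \emph{Math. Ann.}, 364:857--935, 2016.

\bibitem{T03} Y. Tonegawa. Integrality of varifolds in the singular limit of reaction-diffusion equations. \emph{Hiroshima Math. J.}, 33:323--341, 2003.

\end{thebibliography}

\end{document}
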